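# Exact laws for the volume, dimension, and complexity of transient motion in Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The mean transient measure of de Oliveira, Palmero and Caldas records where an ensemble of orbits spends its time before leaving an open Hamiltonian system. They proposed two numerical parameters for it, a correlation dimension and a complexity coefficient. We determine the small-box limits of both, with no hyperbolicity or ergodicity assumption. For every ensemble $U$ of positive volume the dimension equals that of the phase space and the coefficient vanishes. The information about $U$ lies in the prefactors, which we compute exactly. The first prefactor defines a grid-free parameter, the *transient volume* $|U|/\langle(2N-1)/T\rangle$, where $T$ is the escape time and $N$ counts the visits to $U$. We prove that it distinguishes locations. For an ensemble of size $\delta$, its ratio to $|U|$ is logarithmic in $\delta$ at hyperbolic orbits, superlogarithmic at sticky invariant circles, and of order $\delta^{2/m-1}$ at parabolic orbits of order $m$.

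## 1. Introduction

A typical Hamiltonian system has both regular islands and chaotic regions, and chaotic orbits may linger for long times near the islands [1]. When the system has an exit, this stickiness delays escape by an amount that depends strongly on where the orbit starts [2,3]. Magnetic field lines in a tokamak and small bodies near the Moon are two examples.

To compare starting locations, de Oliveira, Palmero and Caldas [4] introduced the *mean transient measure* (see also [5]). It is the fraction of its lifetime that an orbit spends in each box of a grid, averaged over an ensemble. From it they defined a *transient correlation dimension* and a *transient complexity coefficient*, and they found numerically that both vary with the location of the ensemble. They also pointed out that the first is expensive to compute and that the second depends on the box size.

The closest exact results concern the set reached by escape orbits. Rom-Kedar and Wiggins [6] and Meiss [7] expressed its volume through the mean exit time, in the spirit of Kac's lemma [8]. Those formulas do not involve the time-normalized density of Ref. [4]. Other dimensions that depend on location or resolution were studied in Refs. [9,10], where a crossover to space-filling behavior at small scales is discussed. They refer to sets of initial conditions, such as the stable manifold of a chaotic saddle. We know of no previous theorem on the two parameters of Ref. [4].

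In this work, we evaluate both parameters in the limit of small boxes. The dimension turns out to be the same for all ensembles, so the differences reported in Ref. [4] belong to finite resolution. A sum rule identifies what those differences measure. It leads to the *transient volume*, which needs no grid and is given exactly by two integers per orbit. We then prove that this volume depends on location and grows with stickiness. These proofs allow an arbitrary mixed phase space away from the orbit on which the ensemble is centered.

Section 2 contains the results for general volume-preserving maps. Section 3 treats small ensembles at different locations and returns to the two physical systems of Ref. [4]. Section 4 gives the conclusions.

## 2. Mathematical framework

### 2.1. Mean transient measure

Let $X\subset[0,1)^D$ be a Borel set, and let $f$ be a one-to-one, volume-preserving Borel map from a Borel subset of $X$ into $X$. We write $|B|$ for the volume of a set $B$. An orbit escapes when its next iterate is undefined, and terms containing undefined iterates count as zero. The *escape time* $T(u)\in\{1,2,\dots,\infty\}$ is the number of terms in the sequence $u,fu,f^2u,\dots$ Thus
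$$T(f^tu)=T(u)-t .$$
If only a region $V$ is monitored, we replace $f$ by its first-return map to $V$, which is again a map of this kind.

An *ensemble* is a set $U\subset X$ with $|U|>0$, and $\langle\cdot\rangle$ denotes the uniform average over $U$. The orbit of $u\in U$ is followed for a finite time $S(u)$, where $S$ is any measurable integer function with $1\le S\le T$. The main cases are $S=T$ and $S=\min(T,T_{\max})$. The mean transient measure of Ref. [4], in the limit of many initial conditions, is
$$\bar\nu(B)=\Big\langle \frac1{S(u)}\sum_{0\le t<S(u)}1_B(f^tu)\Big\rangle. \tag{1}$$

For $\phi$ supported in $U$, define
$$A\psi(u)=\frac1{S(u)}\sum_{0\le t<S(u)}\psi(f^tu),\qquad
K\phi(v)=\sum_{s\ge0}\frac{\phi(f^{-s}v)}{S(f^{-s}v)}\,1_{\{s<S(f^{-s}v)\}}. \tag{2}$$
Volume preservation gives $\int\psi\,K\phi=\int\phi\,A\psi$. Hence $\bar\nu$ has the density $h=K1_U/|U|$.

We use the dominated ergodic theorem [11, §1.6]. For a positive operator $\mathcal P$ that contracts both $L^1$ and $L^\infty$, and for $1<r<\infty$, it states that
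$$\|\psi^*\|_r\le\frac r{r-1}\|\psi\|_r,\qquad \psi^*=\sup_{n\ge1}\frac1n\sum_{t<n}\mathcal P^t|\psi|. \tag{3}$$
We take $\mathcal P\psi=\psi\circ f$. Then $|A\psi|\le\psi^*$, and duality yields
$$\|h\|_q\le q\,|U|^{1/q-1},\qquad 1\le q<\infty. \tag{4}$$
For $S=T$, this is Copson's form of Hardy's inequality [12] applied along each orbit. It limits how strongly $\bar\nu$ can concentrate, however sticky the dynamics is.

### 2.2. Transient volume

We define the *transient volume* and the *gain* of the ensemble by
$$\mathcal V(U)=\Big(\int h^2\Big)^{-1},\qquad \mathcal G(U)=\frac{\mathcal V(U)}{|U|}=\frac{|U|}{\|K1_U\|_2^2}. \tag{5}$$
This is the participation volume familiar from localization theory. If $\bar\nu$ is uniform on some set, $\mathcal V$ is the volume of that set. The gain is therefore the effective number of copies of $U$ that the transient fills. Both quantities are invariant under canonical changes of coordinates.

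**Theorem 1.** *For every ensemble and every observation time,*
$$\|K1_U\|_2^2=\int_U W,\qquad
W(u)=\frac1{S(u)}\Big[1+2\!\!\sum_{0<t<S(u)}\!\!1_U(f^tu)\min\Big\{1,\frac{S(u)-t}{S(f^tu)}\Big\}\Big]. \tag{6}$$
*Thus $\mathcal G=1/\langle W\rangle$, with $0<W<2$. In particular, if $S=T$ and $N(u)$ is the number of visits of the orbit to $U$, counting the initial one, then*
$$\boxed{\ \mathcal V(U)=\frac{|U|}{\big\langle(2N-1)/T\big\rangle}\ } \tag{7}$$

*Proof.* We expand the square and order the pairs of visits, as in Kac's moment formula for occupation times [13]. Write $K1_U=\sum_s a_s$ as in Eq. (2). For $s,t\ge0$, the substitution $v=f^{s+t}u$ gives
$$\int a_sa_{s+t}\,dv=\int_U\frac{1_U(f^tu)\,1_{\{s+t<S(u)\}}\,1_{\{s<S(f^tu)\}}}{S(u)\,S(f^tu)}\,du .$$
For $t<S(u)$, the number of values of $s$ that contribute is $\min\{S(u)-t,\,S(f^tu)\}$. Summing over $s$, and counting $t=0$ once and each $t>0$ twice, proves Eq. (6). The bracket there is at most $2S-1$, so $W<2$. If $S=T$, every minimum in Eq. (6) equals one, which gives Eq. (7). ∎

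If no orbit returns to $U$, the gain is the harmonic mean of the escape time. In that case the total volume reached is $|U|\langle T\rangle$, as in Refs. [6,7]. Equation (7) also accounts exactly for any pattern of returns.

The formula is easy to use in practice. The average of $W$ over $M$ independent initial conditions is an unbiased estimate of $1/\mathcal G$. Its relative variance is at most $\mathcal G\sup W/M$, and no boxes are involved.

Two ensembles can be compared in the same way. Let $U$ and $U'$ be disjoint, with $S=T$. Applying Eq. (6) to $U$, $U'$ and $U\cup U'$ and subtracting gives
$$\int hh'=\frac{\bar\nu(U')}{|U'|}+\frac{\bar\nu'(U)}{|U|}. \tag{8}$$
The $L^2$ distance between two transient profiles is thus determined by escape times and visit counts alone.

### 2.3. Transient correlation dimension

Cover $X$ by boxes $B_i$ of side $\varepsilon$. Put $\bar\nu_i=\bar\nu(B_i)$ and $I_q(\varepsilon)=\sum_i\bar\nu_i^{\,q}$, the sum running over boxes with $\bar\nu_i>0$. The generalized dimensions are
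$$D_q=\lim_{\varepsilon\to0}\frac{\ln I_q(\varepsilon)}{(q-1)\ln\varepsilon},$$
with the usual entropy definition at $q=1$. The transient correlation dimension of Ref. [4] is $D_2$.

**Theorem 2.** *For every ensemble and every observation time, $D_q=D$ for all $q\ge0$. Moreover,*
$$I_2(\varepsilon)\le\frac{\varepsilon^D}{\mathcal V}\quad\text{for all }\varepsilon,\qquad \lim_{\varepsilon\to0}\frac{I_2(\varepsilon)}{\varepsilon^D}=\frac1{\mathcal V}. \tag{9}$$
*The local slopes $s_n=\log_2[I_2(2^{-n})/I_2(2^{-n-1})]$ of the dyadic grids lie in $[0,D]$ and obey the sum rule*
$$\sum_{n=0}^\infty(D-s_n)=\log_2\frac1{\mathcal V}. \tag{10}$$

*Proof.* Let $h_\varepsilon$ be the function obtained by averaging $h$ over each box, so that
$$I_q=\varepsilon^{D(q-1)}\int h_\varepsilon^q\qquad(q>0).$$
For $1\le q<\infty$, box averaging is a contraction of $L^q$ and converges to the identity on continuous functions of compact support. By Eq. (4), $h\in L^q$, and so $h_\varepsilon\to h$ in $L^q$. This proves Eq. (9) and $D_q=D$ for $q>1$.

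For $0<q<1$, we have $|\int h_\varepsilon^q-\int h^q|\le\int|h_\varepsilon-h|^q\to0$, since the supports are bounded. Hence $D_q=D$ again. For $q=0$, the quantity $\varepsilon^DI_0$ lies between $|\{h>0\}|$ and $2^D$. The case $q=1$ follows because Rényi entropies are monotone in $q$.

Splitting each box into $2^D$ parts gives $2^{-D}I_2(\varepsilon)\le I_2(\varepsilon/2)\le I_2(\varepsilon)$, so $0\le s_n\le D$. Since $I_2(1)=1$, the first $k$ terms of Eq. (10) add up to $\log_2[2^{kD}I_2(2^{-k})]$. Equation (9) gives the limit. ∎

Keeping the number $M$ of orbits finite does not restore a dependence on location. In that case $I_2\ge1/(MT_{\max})$, and the limit defining $D_2$ is zero.

The slopes fitted in Ref. [4] are nevertheless informative. They use the five grids $\varepsilon=2^{-7},\dots,2^{-11}$, for which the least-squares slope is $0.2s_7+0.3s_8+0.3s_9+0.2s_{10}$. Such a fit samples four terms of the convergent series (10). Among ensembles of equal volume, the total deficit of the slopes is smaller exactly when the gain is larger.

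### 2.4. Transient complexity coefficient

As in Ref. [4], we now keep only orbits that escape within the time limit. Thus $S=T\le T_{\max}$ on $U$, with time counted in iterations of $f$. Let $\alpha_i$ be the fraction of $U$ whose orbits meet $B_i$, and let $\tau_i$ be the longest escape time among those orbits. The coefficient is
$$c(U,\varepsilon)=\sum_i\alpha_i\,\frac{\tau_i}{T_{\max}}\,\bar\nu_i .$$

Put $U_n=\{u\in U:T(u)=n\}$. We assume that the finitely many sets $f^t(U_n)$, $0\le t<n\le T_{\max}$, have boundaries of zero volume. This holds if $f$ is the restriction of a diffeomorphism and the domain and initial ensemble have boundaries of zero volume.

Let $U^0$ be the set of points of $U$ with no earlier iterate in $U$. For $u\in U^0$, let $T_1>\dots>T_N$ be the escape times of its successive visits to $U$.

**Theorem 3.** *Under these assumptions,*
$$\lim_{\varepsilon\to0}\frac{c(U,\varepsilon)}{\varepsilon^D}=\frac1{T_{\max}|U|^2}\int_{U^0}T_1\sum_{j,k=1}^N\frac{\min(T_j,T_k)}{T_k}\,du. \tag{11}$$

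*Proof.* Put $\chi(v)=|U|^{-1}\sum_t1_U(f^{-t}v)$, and let $\ell(v)$ be the largest escape time of a point of $U$ whose orbit passes through $v$. Call a box *good* if it meets none of the boundaries above. Each set $f^t(U_n)$ either contains a good box or misses it. Hence $\chi$, $\ell$, $h$ and $T$ are constant on a good box that is visited.

Because $T$ decreases strictly along orbits, no orbit visits such a box twice. It follows that $\alpha_i=\varepsilon^D\chi$, $\tau_i=\ell$ and $\bar\nu_i=\varepsilon^Dh$ there. The remaining boxes have total volume tending to zero, hence total $\bar\nu$-mass tending to zero. They satisfy $\alpha_i\le T_{\max}\varepsilon^D/|U|$, so they contribute $o(\varepsilon^D)$. The limit in Eq. (11) is therefore $T_{\max}^{-1}\int\chi\ell h$.

The forward images of $U^0$ are disjoint and cover the visited set. On the orbit of $u\in U^0$, at the point with escape time $s\le T_1$,
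$$\ell=T_1,\qquad |U|\chi=\sum_j1_{\{T_j\ge s\}},\qquad |U|h=\sum_k\frac{1_{\{T_k\ge s\}}}{T_k}.$$
Summing the product over $s=1,\dots,T_1$ gives Eq. (11). ∎

Without returns to $U$, Theorems 2 and 3 reduce to
$$I_2\sim\frac{\varepsilon^D}{|U|}\Big\langle\frac1T\Big\rangle,\qquad c\sim\frac{\varepsilon^D}{|U|}\,\frac{\langle T\rangle}{T_{\max}}. \tag{12}$$
On fine grids, the two box sums then measure the harmonic and the arithmetic mean of the escape time.

## 3. Transient motion analysis

We now let $D=2$ and study the dependence on location. Let $Q$ be a bounded convex set with the origin in its interior. The ensemble of size $\delta$ centered at $z$ is
$$U_\delta=\{u\in Q_\delta:\ T(u)<\infty\},\qquad Q_\delta=z+\delta Q,$$
and we take $S=T$. We also define the *local transient dimension*
$$d(z)=\lim_{\delta\to0}\frac{\ln I_2(\delta)}{\ln\delta}\quad\text{for the ensemble }U_\delta, \tag{13}$$
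in which the boxes and the ensemble shrink together. The letter $C$ denotes positive constants independent of $\delta$ and $\varepsilon$. We write $a\asymp b$ when $b/C\le a\le Cb$ for small $\delta$.

If $T$ is finite and constant near $z$, then $N=1$ and $\mathcal G=T(z)$ for small $\delta$. Here $d(z)=0$, since a bounded number of boxes carries mass at least $1/T(z)$.

For a trapped center, orbits may leave $U_\delta$, wander through the mixed phase space and return many times. The next lemma bounds the effect of all late returns in terms of the early ones.

**Lemma 4.** *If $n\le T<\infty$ on a set $B$, with $n\ge1$ an integer, then*
$$\|K1_B\|_2^2\le\frac{18}n\sum_{0\le t<n}|B\cap f^{-t}B|. \tag{14}$$

*Proof.* Let $A_n$ and $K_n$ be the operators (2) on $B$ with $S\equiv n$. Take $\psi\ge0$, $u\in B$ and $0\le j<n$. Splitting the orbit at time $j$ gives
$$A\psi(u)\le A_n\psi(u)+\psi^*(f^ju).$$
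Averaging over $j$, we obtain $A\psi\le A_n(\psi+\psi^*)$ on $B$. By Eq. (3),
$$\int\psi\,K1_B\le\int(\psi+\psi^*)\,K_n1_B\le3\|\psi\|_2\,\|K_n1_B\|_2 .$$
Hence $\|K1_B\|_2\le3\|K_n1_B\|_2$. Finally, Eq. (6) gives $\|K_n1_B\|_2^2\le(2/n)\sum_{t<n}|B\cap f^{-t}B|$. ∎

We say that a point *escapes robustly* if $T$ is bounded in a neighborhood of it. For a continuous map, this is true of every point whose orbit enters an open escape region. Below, $f$ is assumed to be smooth and symplectic near the invariant set under study, which lies in the interior of its domain. No regularity is needed elsewhere.

### 3.1. Hyperbolic periodic orbits

Let $z$ have minimal period $p$. Suppose that $L=Df^p(z)$ has eigenvalues $\Lambda^{\pm1}$ with $|\Lambda|>1$, and put $\lambda=p^{-1}\ln|\Lambda|$.

**Theorem 5.** *If some point of the local unstable manifold of $z$ escapes robustly, then*
$$|U_\delta|\asymp\delta^2,\qquad \mathcal G(U_\delta)\asymp\ln(1/\delta),\qquad d(z)=0.$$
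*If almost every point of that manifold, with respect to length, escapes robustly, then*
$$\mathcal G(U_\delta)\sim\frac{|Q|}{\sum_{j\in\mathbb Z}|Q\cap L^jQ|}\,\frac{\ln(1/\delta)}{\lambda}. \tag{15}$$

*Proof.* A $C^2$ diffeomorphism of the plane is $C^1$-conjugate to its linear part near a hyperbolic fixed point [14]. We may therefore use coordinates $|\xi|,|\zeta|\le r$ in which $g=f^p$ is $(\xi,\zeta)\mapsto(\Lambda\xi,\zeta/\Lambda)$. Area is comparable to $d\xi\,d\zeta$. The set $Q_\delta$ contains the centered square of half-side $\delta/C$ and lies in the one of half-side $C\delta$.

Put $\tau=\lambda^{-1}\ln(1/\delta)$. Then $T\ge\tau-C$ on $Q_\delta$. A return to $Q_\delta$ at a time $t\le\tau/2$ requires $t=jp$ and $|\Lambda^j\xi|\le C\delta$. Hence
$$|Q_\delta\cap f^{-t}Q_\delta|\le C\delta^2e^{-\lambda t},\qquad t\le\tau/2. \tag{16}$$
Lemma 4 with $n=\lfloor\tau/2\rfloor$ now gives, for every $B\subset U_\delta$,
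$$\|K1_B\|_2^2\le\frac C\tau\sum_{t\ge0}\min\{|B|,\ \delta^2e^{-\lambda t}\}. \tag{17}$$

By hypothesis, $T$ is bounded on some rectangle $J\times[-\zeta_0,\zeta_0]$, with $J\subset[-r,r]$ an interval. Let $j$ be the smallest integer with $r|\Lambda|^{-j}\le\delta/C$. The rectangle $\Lambda^{-j}J\times[-\delta/C,\delta/C]$ lies in $Q_\delta$ and has area $\asymp\delta^2$, and $T\le\tau+C$ on it. Thus $|U_\delta|\asymp\delta^2$ and $\langle1/T\rangle\ge1/(C\tau)$. Equations (7) and (17) then give $\mathcal G\asymp\tau$.

We also have $\bar\nu(Q_\delta)\ge\langle1/T\rangle$, and $Q_\delta$ meets a bounded number of boxes of side $\delta$. Hence $1/(C\tau^2)\le I_2(\delta)\le1$, and $d(z)=0$.

For Eq. (15), let $j$ be the largest integer with $C\delta|\Lambda|^j\le r$. For $u$ uniform in $Q_\delta$, the first coordinate of $g^ju$ has a density bounded independently of $\delta$, and the second is $O(\delta^2)$. Given $\eta>0$, choose a compact set of robustly escaping points that covers the segment $[-r,r]\times\{0\}$ up to length $\eta$. The function $T$ is bounded near this set. Therefore $T\le\tau+C_\eta$ outside a fraction $C\eta$ of $Q_\delta$. Consequently,
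$$G=\{u\in Q_\delta:\ |T(u)-\tau|\le\sqrt\tau\}\quad\text{satisfies}\quad|Q_\delta\setminus G|=o(\delta^2).$$
By Eq. (17) and dominated convergence, $\|K1_{U_\delta\setminus G}\|_2^2=o(\delta^2/\tau)$.

Theorem 1 applied to $G$ gives
$$\|K1_G\|_2^2=\frac{1+o(1)}\tau\Big(|G|+2\sum_{t\ge1}|G\cap f^{-t}G|\Big).$$
Since $T(f^tu)=T(u)-t$, the terms with $t>2\sqrt\tau$ vanish. The others are bounded by Eq. (16) and vanish unless $t=jp$. For fixed $j$, we have $\delta^{-2}|G\cap g^{-j}G|\to|Q\cap L^jQ|$. Dominated convergence and the triangle inequality give
$$\|K1_{U_\delta}\|_2^2\sim\frac{\delta^2}\tau\sum_{j\in\mathbb Z}|Q\cap L^jQ|,$$
and Eq. (15) follows from Eq. (5). ∎

For a centered parallelogram with sides along the eigenvectors, $|Q\cap L^jQ|=|Q|\,|\Lambda|^{-|j|}$. Equation (15) becomes
$$\mathcal G(U_\delta)\sim\frac{|\Lambda|-1}{|\Lambda|+1}\,\frac{p\,\ln(1/\delta)}{\ln|\Lambda|}. \tag{18}$$
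The first factor is the inverse of the mean transit time that Meiss computed for a linear saddle [7]. The gain thus separates unstable periodic orbits from one another. It increases with the period and decreases with the multiplier.

### 3.2. Sticky invariant circles

Let $\Gamma$ be a compact invariant set and let $z\in\Gamma$. We assume that $|U_\delta|>0$ for all small $\delta$, and that, as $t\to\infty$,
$$\frac1t\ln\max_\Gamma\|Df^t\|\to0,\qquad\frac1t\ln|f^tz-z|\to0. \tag{19}$$
The example to keep in mind is a circle bordering the chaotic sea. The first condition excludes exponential instability on it. The second holds if the motion on $\Gamma$ is conjugate to a Diophantine rotation by a bi-Hölder map.

**Theorem 6.** *Under these assumptions, $\mathcal G(U_\delta)/\ln(1/\delta)\to\infty$. If, in addition, $\max_\Gamma\|Df^t\|\le Ct^{a}$ and $|f^tz-z|\ge t^{-b}/C$ for all $t\ge1$, with $a,b\ge0$, then*
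$$\mathcal G(U_\delta)\ge\delta^{-\sigma}/C,\qquad\sigma=1/\max\{2a+1,\ a+b\}.$$

*Proof.* If no orbit from $Q_\delta$ escapes or returns to $Q_\delta$ within $n$ steps, Lemma 4 gives $\mathcal G\ge n/18$. For $u\in Q_\delta$, write $e_t=|f^tu-f^tz|$.

Fix $\eta>0$, and choose $k$ such that $\|Df^k\|\le e^{\eta k}$ in a neighborhood of $\Gamma$. Then $e_t\le C\delta e^{\eta t}$ as long as this bound is small. By Eq. (19), $|f^tz-z|\ge e^{-\eta t}/C$ for all $t\geq1$. For $1\le t\le n=\lfloor\ln(1/\delta)/(3\eta)\rfloor$, it follows that
$$|f^tu-z|\ge\delta^{1/3}/C-C\delta^{2/3},$$
which excludes a return. Since $\eta$ is arbitrary, the first claim follows.

Under the polynomial bounds, Taylor expansion along the orbit of $z$ gives $e_t\le Cn^a(\delta+\sum_{s<t}e_s^2)$ for $t\le n$. If $n^{2a+1}\delta$ is small, induction yields $e_t\le2Cn^a\delta$. If $n^{a+b}\delta$ is also small, there is no return. We can therefore take $n$ to be the integer part of a small multiple of $\delta^{-\sigma}$. ∎

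A small ensemble at such a circle has a larger gain than one of the same size at any given orbit covered by Theorem 5. This is a rigorous form of the effect of stickiness observed in Ref. [4].

### 3.3. Parabolic periodic orbits

For marginally unstable orbits we can find the exact exponent. Let $z$ have minimal period $p$ and put $g=f^p$. We call $z$ *parabolic of order* $m\ge3$ if, in smooth area-preserving coordinates $(x,y)$ centered at $z$,
$$g=\Phi+O\big((|x|+|y|)^{5m}\big).$$
Here $\Phi$ is the time-one map of
$$H=\tfrac12y^2-P(x),\qquad P(x)=bx^m+O(x^{m+1}),\quad b>0,$$
with $P$ a polynomial. Hamiltonians of the form $\frac12y^2-P(x)$ give the formal normal form for a nondiagonalizable double multiplier $1$ [15]. The case $m=3$ is the generic saddle-center bifurcation. The definition implies
$$g^{\pm1}(x,y)=(x\pm y,\,y)+O\big((|x|+|y|)^{m-1}\big),\qquad H\circ g^{\pm1}-H=O\big((|x|+|y|)^{5m}\big). \tag{20}$$

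By the *unstable separatrix* (cf. [16]) we mean the set of points whose backward $g$-orbit $(x_n,y_n)$ tends to $z$ with $x_n>0$ and $y_n\sim\sqrt{2P(x_n)}$.

**Theorem 7.** *If some point of the unstable separatrix escapes robustly, then, uniformly for $0<\varepsilon\le\delta$,*
$$|U_\delta|\asymp\delta^2,\qquad\mathcal G(U_\delta)\asymp\delta^{2/m-1},\qquad I_2(\varepsilon)\asymp\varepsilon^2\delta^{-1-2/m}. \tag{21}$$
*In particular, $d(z)=1-2/m$.*

For each $m$, the hypothesis is met by $\Phi$ itself on a small disc, so all these dimensions occur.

*Proof.* Put $\tau=\delta^{2/m-1}$.

*Step 1: the measure cannot concentrate.* Suppose $Q_\delta\subset\{|x|,|y|\le C_0\delta\}$, and fix a small $\kappa>0$. For dyadic numbers $\omega$ with $(C_0\delta/\kappa)^{m/2}\le\omega\le C_0\delta$, define
$$B_\omega=\{u\in U_\delta:\ \omega<|y|\le2\omega\},\qquad n_\omega=\lfloor\kappa\omega^{2/m-1}\rfloor .$$
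We claim that, during $n_\omega$ iterations of $g$, an orbit from $B_\omega$ keeps the sign of $y$ and satisfies
$$\omega/2\le|y|\le3\omega,\qquad|x|\le5\kappa\omega^{2/m}.$$
While these bounds hold, the error in the first formula of Eq. (20) is at most $C\kappa^{m-1}\omega^{2-2/m}=o(\omega)$ per step. The total change of $y$ is thus at most $C\kappa^m\omega\le\omega/2$. Also $|x|\le C_0\delta+4\omega n_\omega\le5\kappa\omega^{2/m}$. The claim follows by induction.

Hence $T\ge pn_\omega$ on $B_\omega$, and $x$ moves monotonically by at least $\omega/4$ per iteration of $g$. The orbit visits $Q_\delta$ at most $C\delta/\omega$ times in this period. Since $|B_\omega|\le C\delta\omega$, Lemma 4 gives
$$\|K1_{B_\omega}\|_2^2\le C\delta^2\omega^{1-2/m}.$$
The rest $B_*$ of the ensemble has area at most $C\delta^{1+m/2}\le C\delta^{3-2/m}$, and $\|K1_{B_*}\|_2^2\le2|B_*|$ by Theorem 1. Adding the norms, which form a geometric series in $\omega$, we obtain
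$$\|K1_{U_\delta}\|_2^2\le C\delta^{3-2/m}. \tag{22}$$

*Step 2: coordinates along the separatrix.* On the region $\{0<x<r,\ y>0,\ |H|<P(x)/2\}$, with $r$ small, use the area-preserving coordinates
$$E=H,\qquad\theta=-\int_x^r\frac{ds}{\sqrt{2(E+P(s))}} .$$
In them, $\Phi$ is the translation $\theta\mapsto\theta+1$. For $x<r/2$ we have $y\asymp x^{m/2}$ and $|\theta|\asymp x^{1-m/2}$. Hence $P\asymp|\theta|^{-\mu}$, with $\mu=2m/(m-2)$.

Differentiating the integral gives $\partial_E^k\theta=O(x^{1-m/2-km})$. Therefore the first derivatives of the coordinate change and of its inverse are $O(x^{-m})$, and the second derivatives of the coordinate change are $O(x^{-2m})$. The remainder $g-\Phi$, of order $5m$, becomes $O(x^{2m})$ in the $C^1$ norm. For $c_0$ small and $\theta_0$ large, we obtain
$$g(\theta,E)=(\theta+1,E)+\mathcal R,\qquad|\mathcal R|+|D\mathcal R|\le C|\theta|^{-2\mu} \tag{23}$$
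on $\Omega=\{\theta\le-\theta_0,\ |E|\le c_0|\theta|^{-\mu}\}$.

Let $w$ be the robustly escaping point, and write $w_n=g^{-n}w=(\theta_n,E_n)$. By the definition of the separatrix, $E_n=o(|\theta_n|^{-\mu})$. Preimages of $w$ also escape robustly. We may thus assume that $\theta_n\le-2\theta_0$ and $|E_n|\le\frac14c_0|\theta_n|^{-\mu}$ for all $n\ge0$. Equation (23) gives $\theta_n=-n+O(1)$.

*Step 3: a set that escapes in time $O(\tau)$.* Take $n=\lceil\tau\rceil$, so that $|\theta_n|^{-\mu}\sim\delta^2$. For a small fixed $\eta>0$, let
$$R=\{|\theta-\theta_n|\le\eta,\ \ \eta\delta^2\le E\le2\eta\delta^2\}.$$
We claim that, for $u\in R$ and $0\le j\le n$, the point $g^ju$ is within $C\eta\le1/4$ of $w_{n-j}$ in these coordinates, and that
$$|E(g^ju)|\le2\eta\delta^2+C|\theta_{n-j}|^{1-2\mu}\le\tfrac12c_0|\theta_{n-j}|^{-\mu}.$$
While these bounds hold, the segment joining $g^ju$ to $w_{n-j}$ lies in $\Omega$. By Eq. (23), the next step multiplies their distance by at most $1+C|\theta_{n-j}|^{-2\mu}$ and changes $E$ by at most $C|\theta_{n-j}|^{-2\mu}$. The product of these factors is bounded independently of $n$, and the energy changes sum to the stated bound. This proves the claim.

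For small $\eta$, the set $g^nR$ therefore lies in a neighborhood of $w$ on which $T$ is bounded. Hence $T\le C\tau$ on $R$. Moreover, no orbit returns to $R$ during these $n$ steps.

*Step 4: this set comes from the ensemble.* On $R$ we have $x\asymp\delta^{2/m}$ and $0<y\le C\delta$. Iterate backward as long as $x\ge0$. By Eq. (20), each step changes $H$ by $O(\delta^{10})$, changes $y$ by $o(\delta)$, and decreases $x$ by $y+o(\delta)$. Inductively, for $O(\tau)$ steps,
$$\eta\delta^2/2\le H\le3\eta\delta^2,\qquad\sqrt\eta\,\delta\le y\le C\delta .$$
After $\asymp\tau$ steps the backward orbit of $u\in R$ thus reaches a last point $\pi(u)$ with $x\ge0$. There $x\le y+o(\delta)$, so $P(x)=o(\delta^2)$ and $0\le x,y\le3\sqrt\eta\,\delta$. For small $\eta$, this gives $\pi(u)\in U_\delta$.

The map $\pi$ is one-to-one. Otherwise an orbit would go from $R$ back to $R$ inside $\{x\le C\delta^{2/m}\}$, whereas by Step 3 it reaches the vicinity of $w$ first. Since $\pi$ is piecewise an iterate of $g^{-1}$,
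$$|\pi(R)|=|R|=2\eta^2\delta^2 .$$
In particular, $|U_\delta|\asymp\delta^2$.

*Step 5: conclusion.* Every orbit from $\pi(R)$ has $T\le C\tau$ and has at least $\tau/C$ points in the rectangle
$$\Pi=[0,C\delta^{2/m}]\times[0,C\delta].$$
Hence $\bar\nu(\Pi)\ge1/C$. For $\varepsilon\le\delta$, the set $\Pi$ meets at most $C\delta^{1+2/m}/\varepsilon^2$ boxes. The Cauchy–Schwarz inequality and Eqs. (9) and (22) give
$$\frac{\varepsilon^2\delta^{-1-2/m}}C\le I_2(\varepsilon)\le\frac{\varepsilon^2}{\mathcal V}\le C\varepsilon^2\delta^{-1-2/m}.$$
This proves Eq. (21). ∎

### 3.4. Divertor tokamak and Earth–Moon system

The tokamak model [17] used in Ref. [4] is
$$x'=x-ky(1-y),\qquad y'=y+kx',$$
with escape region $y>1$. It is a composition of two shears, so it preserves area. The Earth–Moon system is studied there on the section $y=0$, $\dot y>0$, at fixed Jacobi constant. On this section $\dot x$ is the momentum conjugate to $x$, so the return map preserves $dx\,d\dot x$.

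In both systems, let $f$ be the first-return map to the monitored region $V$. Let $S$ be the number of points recorded in $V$ before escape or before the time limit. Theorems 1 and 2 then apply without further hypotheses. Every ensemble of Ref. [4], regarded as a region of positive area, has transient correlation dimension exactly $2$, and its transient volume is given by Eq. (6).

The tokamak ensembles are centered on unstable periodic orbits. The first part of Theorem 5 applies to such an orbit if it is hyperbolic, avoids $\partial V$, and has an unstable manifold that crosses the divertor plate. The period $p$ is then the number of its points in $V$. We have not verified the dynamical hypotheses of Theorems 5–7 for the particular orbits and circles of these two systems.

## 4. Conclusions

We have obtained the fine-grid behavior of the mean transient measure for general volume-preserving maps. Its generalized dimensions with $q\ge0$ all equal $D$, and its complexity coefficient vanishes like $\varepsilon^D$. The dependence on the ensemble lies in the prefactors (9) and (11). The first of them, the transient volume, fixes the total deficit of the measured slopes and can be computed from escape times and return counts, without a grid.

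Under the hypotheses of Sec. 3, small ensembles are ordered as follows.

| Center of the ensemble | Gain $\mathcal G(U_\delta)$ | Local dimension $d(z)$ |
|---|---|---|
| Point with locally constant escape time | $T(z)$ | $0$ |
| Hyperbolic periodic orbit | $\asymp\ln(1/\delta)$, with the constant in Eq. (15) | $0$ |
| Sticky invariant circle | $\gg\ln(1/\delta)$ | not determined |
| Parabolic orbit of order $m$ | $\asymp\delta^{2/m-1}$ | $1-2/m$ |

A non-integer dimension therefore exists when the ensemble shrinks with the boxes, and at parabolic orbits it determines the order of the degeneracy. Its value at the critical boundary circle of an island remains open.

## References

[1] A. J. Lichtenberg, M. A. Lieberman, *Regular and Chaotic Dynamics*, Springer, 1992.

[2] Y.-C. Lai, T. Tél, *Transient Chaos*, Springer, 2011.

[3] E. G. Altmann, J. S. E. Portela, T. Tél, Leaking chaotic systems, Rev. Mod. Phys. 85 (2013) 869.

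[4] V. M. de Oliveira, M. S. Palmero, I. L. Caldas, Measure, dimension, and complexity of the transient motion in Hamiltonian systems, arXiv:2010.15231.

[5] M. S. Palmero, Chaotic transport in symplectic maps: Applications in plasma, arXiv:2311.04028.

[6] V. Rom-Kedar, S. Wiggins, Transport in two-dimensional maps, Arch. Ration. Mech. Anal. 109 (1990) 239.

[7] J. D. Meiss, Average exit time for volume-preserving maps, Chaos 7 (1997) 139.

[8] M. Kac, On the notion of recurrence in discrete stochastic processes, Bull. Amer. Math. Soc. 53 (1947) 1002.

[9] A. E. Motter, A. P. S. de Moura, C. Grebogi, H. Kantz, Effective dynamics in Hamiltonian systems with mixed phase space, Phys. Rev. E 71 (2005) 036215.

[10] G. Drótos, E. Hernández-García, C. López, Local characterization of transient chaos on finite times in open systems, arXiv:2011.02283.

[11] U. Krengel, *Ergodic Theorems*, de Gruyter, 1985.

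[12] G. H. Hardy, J. E. Littlewood, G. Pólya, *Inequalities*, Cambridge University Press, 1952, Ch. IX.

[13] P. J. Fitzsimmons, J. Pitman, Kac's moment formula and the Feynman–Kac formula for additive functionals of a Markov process, Stochastic Process. Appl. 79 (1999) 117.

[14] P. Hartman, On local homeomorphisms of Euclidean spaces, Bol. Soc. Mat. Mexicana 5 (1960) 220.

[15] V. Gelfreich, N. Gelfreikh, Unique normal forms for area preserving maps near a fixed point with neutral multipliers, arXiv:0912.2922.

[16] E. Fontich, Stable curves asymptotic to a degenerate fixed point, Nonlinear Anal. 35 (1999) 711.

[17] A. Punjabi, A. Verma, A. Boozer, Stochastic broadening of the separatrix of a tokamak divertor, Phys. Rev. Lett. 69 (1992) 3322.
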